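\documentclass[11pt]{amsart}
\usepackage{amssymb, stmaryrd}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\lex{\mathrm{lex}}
\def\cs{\mathbin\#}
\newcommand{\cl}[1]{\llbracket #1 \rrbracket}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{org}{Organization}

\title{The knot Floer filtration via inequalities between staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hancock, Hom, and Newman proved that $\N\times\Z$ embeds, as an ordered set, in the indexing set of the knot Floer filtration of the smooth concordance group. We give a short proof in which tensor products of staircase complexes are estimated rather than computed.
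\end{abstract}
\maketitle

\section{Introduction}

Let $\cC$ be the smooth concordance group of knots in $S^3$. From the knot Floer complex of Ozsv\'ath--Szab\'o \cite{OSknot} and Rasmussen \cite{Ras}, Hom \cite{Homcable, Homsmooth} extracted a concordance invariant $\varepsilon\in\{-1,0,1\}$. The classes with $\varepsilon=0$ form a subgroup of $\cC$, and the sign of $\varepsilon$ makes the quotient $\cF$ a totally ordered group. Write $\cl K$ for the image of $K$ in $\cF$, and $g\ll h$ if every positive multiple of $g$ is less than $h$. The Archimedean classes of $\cF$ index a chain of subgroups of $\cC$, the \emph{knot Floer filtration}. The purpose of this paper is to reprove the following result. We put $\N=\{0,1,2,\dots\}$ and order pairs of integers lexicographically.

\begin{Theorem}[Hancock--Hom--Newman {\cite[Theorem 1]{HHN}}] \label{thm:main}
There are knots $K_{(i,j)}$, for $(i,j)\in\N\times\Z$, such that
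\[ 0<\cl{K_{(i,j)}}\ll\cl{K_{(i',j')}} \qquad\text{whenever } (i,j)<(i',j'). \]
Hence $\N\times\Z$ is an ordered subset of the indexing set of the knot Floer filtration. In particular, the filtration has terms $\cF_{(i,j)}\subset\cC$ indexed by $S=\{(i,j)\in\Z\times\Z\mid (i,j)\geq(0,0)\}$, and $\cF_{(i',j')}/\cF_{(i,j)}$ contains a copy of $\Z$ for all $(i,j)<(i',j')$ in $S$.
\end{Theorem}

By comparison, the solvable filtration \cite{COT} and the bipolar filtration \cite{CHH} are each a single descending sequence of subgroups. Hom \cite{Homsmooth} had earlier found a copy of $\N$ in the indexing set of the knot Floer filtration, and Tobin \cite{Tobin} later realized $\N\times\N$ by topologically slice knots.

The proof in \cite{HHN} writes down the whole staircases of certain cables and decomposes them into blocks. This requires splitting the acyclic summands off two kinds of tensor products by explicit changes of basis. Further changes of basis are needed to compare the blocks.

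We use only inequalities. A staircase is encoded by a sequence of nonnegative integers, and we construct three maps: one that cuts a sequence in two, one that comes from multiplying monomial ideals, and one that increases a sequence lexicographically. Together they trap the difference of two suitable $L$-space knots between two short staircases, the lower of which may be taken with any multiplicity (Proposition \ref{prop:trap}). This estimate depends only on initial segments of the two sequences, which are easy to read off. The theorem follows because the resulting intervals occur in the right order. We do not recover the exact decompositions of \cite{HHN}, and we use none of the lemmas of that paper.

Several ingredients have earlier sources. Local maps over $\F[U,V]/(UV)$ are due in this form to Dai, Hom, Stoffregen, and Truong \cite{DHST}. Lemma \ref{lem:lex} is an easy case of their lexicographic ordering of standard complexes; we prove it directly and do not need their classification theorem. The subcomplex in Lemma \ref{lem:cut} appears in \cite[Lemma 3.1]{HHN} and \cite[Lemma 3.18]{KKP}. Staircases are treated as free resolutions in \cite[Section 5]{BLZ} and \cite[Section 5]{CZZ}, and the convolution in Lemma \ref{lem:product} is a form of the one used by Borodzik and Livingston \cite{BL} for connected sums. For $j<0$ our knots are those of \cite{HHN}, with $i$ shifted by one. For $j\geq0$ we use differences of torus knots similar to those of Wang \cite[Section 3]{Wangeps}. The contribution of this paper is Proposition \ref{prop:trap} and its use in place of the decompositions.

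\begin{org}
Section \ref{sec:background} fixes notation and states the results that we quote. The three maps are constructed in Sections \ref{sec:tensor} and \ref{sec:ordering}, and the latter section ends with the main estimate. Section \ref{sec:knots} exhibits two families of knots to which it applies, and Section \ref{sec:archimedean} deduces Theorem \ref{thm:main}. Throughout, $\F=\Z/2\Z$.
\end{org}

\section{Background} \label{sec:background}

\subsection{Local maps and concordance}
Let $\cR=\F[U,V]/(UV)$. For a free $\cR$-module $C$ with an $\cR$-linear differential, put
\[ \cT(C)=H(C/UC)\big/(V\text{-torsion}). \]
We consider only those $C$ with $\cT(C)\cong\F[V]$. An $\cR$-linear chain map $C\to D$ is \emph{local} if it induces an isomorphism on $\cT$, and we write $C\leq D$ if there is such a map. No condition on gradings is imposed. The relation $\leq$ is transitive, and homotopy equivalences are local. The K\"unneth theorem over $\F[V]$ gives a natural isomorphism $\cT(C\otimes D)\cong\cT(C)\otimes\cT(D)$, so inequalities may be tensored together.

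Let $C_K$ denote the knot Floer complex of $K$ over $\cR$, with $U$ recording horizontal arrows and $V$ vertical arrows; see \cite[Section 2]{DHST} for the translation from $CFK^\infty(K)$. We use the following standard facts.
\begin{itemize}
\item We have $C_{K\cs J}\simeq C_K\otimes C_J$ \cite[Section 7]{OSknot}.
\item The differential of $C_K$ preserves the Alexander grading. The module $\cT(C_K)$ is isomorphic to $\F[V]$, and its generator has Alexander grading $\tau(K)$.
\item Let $\nu(K)$ be the least Alexander grading of a homogeneous cycle in $C_K$ with nonzero image in $\cT(C_K)$. Then $\nu(K)$ is $\tau(K)$ or $\tau(K)+1$, and $\varepsilon(K)=-1$ exactly in the second case. Slice knots have $\varepsilon=0$, and $\varepsilon(T_{2,3})=1$ \cite[Section 3]{Homcable}.
\item The map $\phi\colon\cC\to\cF$ sending $K$ to $\cl K$ is a homomorphism onto a totally ordered abelian group, in which the sign of $\cl K$ is $\varepsilon(K)$ \cite[Section 4]{Homsmooth}.
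\end{itemize}

The next lemma is contained in \cite{DHST}. We include its short proof.

\begin{lemma} \label{lem:local}
If $C_J\leq C_K$, then $\cl J\leq\cl K$.
\end{lemma}

\begin{proof}
By the facts above, a knot has $\varepsilon\geq0$ if and only if some cycle in its complex represents the generator of $\cT$. (Such a cycle may be replaced by its component in Alexander grading $\tau$.) The slice knot $J\cs-J$ has such a cycle. A local map $C_J\otimes C_{-J}\to C_K\otimes C_{-J}$ carries it to such a cycle for $K\cs-J$.
\end{proof}

\subsection{Archimedean classes} \label{sec:ordered}
Two positive elements of $\cF$ are \emph{Archimedean equivalent} if each is less than a multiple of the other. The equivalence classes are totally ordered by $\ll$. The class of $g>0$ determines the subgroup
\[ H_g=\{h\in\cF\mid -ng\leq h\leq ng \text{ for some } n\in\N\}, \]
and the corresponding term of the knot Floer filtration is $\phi^{-1}(H_g)$. If $0<g\ll h$, then $H_g\subset H_h$ and no nonzero multiple of $h$ lies in $H_g$.

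\subsection{Notation for staircases}
A \emph{sequence} will mean an infinite sequence $w=(w_1,w_2,\dots)$ of nonnegative integers, called its \emph{letters}. Its partial sums are $\lambda_w(k)=w_1+\dots+w_k$, with $\lambda_w(0)=0$. A finite word is regarded as a sequence, when necessary, by appending zeros, and $a^k$ stands for $k$ copies of the letter $a$. The lexicographic order is denoted $\leq_\lex$.

The \emph{staircase} $C(w)$ is the free $\cR$-module on $x_0,x_1,\dots$ and $y_1,y_2,\dots$, with
\begin{equation} \label{eqn:staircase}
\partial x_k=0,\qquad \partial y_k=Ux_{k-1}+V^{w_k}x_k.
\end{equation}
Setting $U=0$ shows that $\cT(C(w))$ is freely generated by $x_0$. Likewise $x_0\otimes x_0$ generates $\cT(C(u)\otimes C(v))$. Every chain map that we construct matches these generators and is therefore local.

\subsection{$L$-space knots}
Suppose that some positive surgery on $K$ is an $L$-space. By \cite[Theorem 1.2]{OSlens} (see also \cite[Remark 6.6]{Homsmooth}), we have $\Delta_K(t)=\sum_{i=0}^{2r}(-1)^it^{n_i}$ with $0=n_0<\dots<n_{2r}$, and $C_K$ is homotopy equivalent to the complex on $z_0,\dots,z_{2r}$ whose nonzero differentials are
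\begin{equation} \label{eqn:OS}
\partial z_i=U^{n_i-n_{i-1}}z_{i-1}+V^{n_{i+1}-n_i}z_{i+1},\qquad i\text{ odd}.
\end{equation}
The power series $\Delta_K(t)/(1-t)$ equals $\sum_{\gamma\in\Gamma_K}t^\gamma$, where
\[ \Gamma_K=\Z\cap\big([n_0,n_1)\cup[n_2,n_3)\cup\dots\cup[n_{2r},\infty)\big). \]
List this set as $0=\gamma_0<\gamma_1<\cdots$, and let $w(K)$ be the sequence with letters $w_k=\gamma_k-\gamma_{k-1}-1$. Then
\begin{equation} \label{eqn:Lspace}
C_K\simeq C(w(K)).
\end{equation}
Indeed, cancel $y_k$ against $x_k$ in \eqref{eqn:staircase} whenever $w_k=0$, which imposes the relation $x_k=Ux_{k-1}$. One $x$ survives for each interval of $\Gamma_K$ and one $y$ for each gap between intervals, and the differential becomes \eqref{eqn:OS}.

Positive torus knots are $L$-space knots. So is the $(p,q)$-cable $K_{p,q}$ of a nontrivial $L$-space knot $K$, provided that $q\geq p(2g(K)-1)$ \cite[Theorem 1.10]{Hedden}. The cabling formula for the Alexander polynomial reads
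\[ \frac{\Delta_{K_{p,q}}(t)}{1-t}=\frac{\Delta_K(t^p)}{1-t^p}\,\big(1+t^q+\dots+t^{(p-1)q}\big). \]
As in \cite[Section 2]{Wangsemi}, it follows that
\begin{equation} \label{eqn:cable}
\Gamma_{K_{p,q}}=\bigcup_{i=0}^{p-1}\,(p\Gamma_K+iq).
\end{equation}
The same formula with $K$ unknotted shows that $\Gamma_{T_{p,q}}$ is the semigroup $\langle p,q\rangle$ generated by $p$ and $q$. For example, $\Gamma_{T_{2,3}}=\{0,2,3,4,\dots\}$ and $w(T_{2,3})=(1,0,0,\dots)$.

\section{Tensor Products of Staircases} \label{sec:tensor}

In this section we bound a product of two staircases from below and from above by a single staircase.

\begin{lemma} \label{lem:cut}
Suppose that $v$ and $w$ have the same first $n$ letters, and let $u=(w_{n+1},w_{n+2},\dots)$. Then $C(w)\leq C(v)\otimes C(u)$.
\end{lemma}

\begin{proof}
For $k\leq n$, send $x_k$ to $x_k\otimes x_0$ and $y_k$ to $y_k\otimes x_0$. For $k\geq1$, send $x_{n+k}$ to $x_n\otimes x_k$ and $y_{n+k}$ to $x_n\otimes y_k$. This is a chain map by \eqref{eqn:staircase}.
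\end{proof}

Given sequences $u$ and $v$, define the sequence $u*v$ by
\[ \lambda_{u*v}(k)=\max_{i+j=k}\big(\lambda_u(i)+\lambda_v(j)\big). \]
The right side is nondecreasing in $k$, so the letters of $u*v$ are nonnegative.

\begin{lemma} \label{lem:product}
For all sequences $u$ and $v$, we have $C(u)\otimes C(v)\leq C(u*v)$.
\end{lemma}

\begin{proof}
For a sequence $w$, let $\widetilde C(w)$ be the complex over $\F[U,V]$ given by \eqref{eqn:staircase}, with the $x_k$ in degree $0$ and the $y_k$ in degree $1$. We claim that the augmentation
\[ x_k\mapsto U^kV^{-\lambda_w(k)}\in\F[U,V^{\pm1}] \]
makes $\widetilde C(w)$ a free resolution of its image. Give $x_k$ the bidegree of this monomial and $y_k$ the bidegree of $\partial y_k$. A multiple of $x_k$ occurs in the bidegree of $U^iV^{-l}$ exactly when $k\leq i$ and $\lambda_w(k)\geq l$. These $k$ form an interval, and a multiple of $y_k$ occurs exactly when both $k-1$ and $k$ belong to it. So in each bidegree $\widetilde C(w)$ is either zero or the simplicial chain complex of a path, with its usual augmentation. This proves the claim.

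Now take $w=u*v$, and augment $\widetilde C(u)\otimes\widetilde C(v)$ by the product of the two augmentations. The map
\[ x_i\otimes x_j\mapsto V^{\lambda_w(i+j)-\lambda_u(i)-\lambda_v(j)}\,x_{i+j} \]
has nonnegative exponents and commutes with the augmentations. Since $\widetilde C(u)\otimes\widetilde C(v)$ is free and $\widetilde C(w)$ is a resolution, it extends to a chain map $\widetilde C(u)\otimes\widetilde C(v)\to\widetilde C(w)$. This map sends $x_0\otimes x_0$ to $x_0$, so its reduction modulo $UV$ is local.
\end{proof}

\section{Comparison of Staircases} \label{sec:ordering}

The third map uses the relation $UV=0$.

\begin{lemma} \label{lem:lex}
If $v\leq_\lex w$, then $C(v)\leq C(w)$.
\end{lemma}

\begin{proof}
We may assume that $v$ and $w$ first differ at the $k$th letter, where $v_k<w_k$. Send $x_0,\dots,x_{k-1}$ and $y_1,\dots,y_k$ to the generators of the same name, send $x_k$ to $V^{w_k-v_k}x_k$, and send all other generators to $0$. The chain map condition is immediate except on $y_{k+1}$, whose boundary is sent to $UV^{w_k-v_k}x_k=0$.
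\end{proof}

We now isolate the property of a pair of sequences that controls the size of their difference.

\begin{definition} \label{def:type}
Let $k\geq1$ and $b>a\geq1$. A pair of sequences $(w,v)$ has \emph{type} $(a,k,b)$ if $w$ begins with a word $W=Pa^kb$, of length $N$ say, such that:
\begin{enumerate}
\item every letter of $W$ is at least $a$, and among any $k+1$ consecutive letters of $W$ there is one that is at least $b$;
\item $v$ begins with the word $P$, and $(v_1,\dots,v_N)<_\lex W$.
\end{enumerate}
\end{definition}

\begin{proposition} \label{prop:trap}
Let $(w,v)$ have type $(a,k,b)$, and let $c_\pm$ be the word consisting of $a^k$ followed by the letter $b\pm1$. Then for every $n\geq0$,
\[ C(v)\otimes C(c_-)^{\otimes n}\;\leq\; C(w)\;\leq\; C(v)\otimes C(c_+). \]
\end{proposition}

\begin{proof}
Deleting the common prefix $P$ from $w$ leaves a sequence that begins with $a^kb$ and so lexicographically precedes $c_+$. The second inequality thus follows from Lemmas \ref{lem:cut} and \ref{lem:lex}.

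For the first, let $W_-$ be the word obtained from $W$ by lowering the last letter to $b-1$, which is still at least $a$. By condition (1), any $j$ consecutive letters of $W_-$ have sum at least $ja$ if $j\leq k$, and at least $ka+b-1$ if $j>k$. In both cases this bound is $\lambda_{c_-}(j)$. Hence a sequence $u$ that begins with $W_-$ satisfies
\[ \lambda_u(i)+\lambda_{c_-}(j)\leq\lambda_u(i+j)\qquad\text{for } i+j\leq N, \]
with equality when $j=0$. In other words, \emph{if $u$ begins with $W_-$, then so does $u*c_-$.}

Let $u^{(0)}$ be $v$ with its first $N$ letters replaced by $W_-$, and put $u^{(n+1)}=u^{(n)}*c_-$. Condition (2) gives $v\leq_\lex u^{(0)}$. Every $u^{(n)}$ begins with $W_-$, so $u^{(n)}<_\lex w$. Lemmas \ref{lem:lex} and \ref{lem:product} now give
\[ C(v)\otimes C(c_-)^{\otimes n}\leq C(u^{(0)})\otimes C(c_-)^{\otimes n}\leq C(u^{(n)})\leq C(w). \qedhere \]
\end{proof}

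\section{Two Families of $L$-space Knots} \label{sec:knots}

Fix $p\geq2$ and $m\geq3$. A pair of $L$-space knots $(A,B)$ is said to have type $(a,k,b)$ if $(w(A),w(B))$ does. As $m$ grows, $b$ increases in the first family below and $k$ increases in the second.

\begin{lemma} \label{lem:torus}
Let $q=pm+1$. The pair $(T_{q,q+p},\,T_{q,q+1})$ has type $(p-1,\,1,\,p(m-1))$.
\end{lemma}

\begin{proof}
The semigroup $\langle q,q+p\rangle$ begins $0,q,q+p,2q$, and $\langle q,q+1\rangle$ begins $0,q,q+1$. So the two sequences begin with $W=(pm,\,p-1,\,p(m-1))$ and with $(pm,0)$, respectively. Both conditions of Definition \ref{def:type} hold with $P=(pm)$.
\end{proof}

Write $T_{m,m+1;p,q}$ for the $(p,q)$-cable of $T_{m,m+1}$.

\begin{lemma} \label{lem:cables}
Let $q_\pm=pm(m-1)\pm1$. Then $(T_{m,m+1;p,q_+},\,T_{m,m+1;p,q_-})$ is a pair of $L$-space knots of type $(p-1,\,m-2,\,2p-1)$.
\end{lemma}

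\begin{proof}
Both cables are $L$-space knots because $2g(T_{m,m+1})=m(m-1)$. The elements of $\langle m,m+1\rangle$ up to $m(m-1)$ are the runs $im,im+1,\dots,im+i$ for $0\leq i\leq m-2$, followed by $m(m-1)$ itself. The step from the end of the $i$th run to the next element is $m-i$.

By \eqref{eqn:cable}, the set $\Gamma$ of the first cable begins with this list multiplied by $p$. Its sequence therefore begins with
\[ W=b_0\;\,a\,b_1\;\,a^2\,b_2\;\cdots\;a^{m-2}\,b_{m-2},\qquad\text{where } a=p-1 \text{ and } b_i=p(m-i)-1. \]
Here $b_i\geq b_{m-2}=2p-1$, and at most $m-2$ copies of $a$ occur in a row, so condition (1) holds. Again by \eqref{eqn:cable}, the set $\Gamma$ of the second cable begins with the same list, except that the last entry $pm(m-1)$ is replaced by $q_-$. This lowers the last letter of $W$ by one, so condition (2) holds.
\end{proof}

For instance, when $p=2$ and $m=4$ the two sequences begin $(7,1,5,1,1,3)$ and $(7,1,5,1,1,2)$, and the words in Proposition \ref{prop:trap} are $c_-=(1,1,2)$ and $c_+=(1,1,4)$.

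\section{A Chain of Archimedean Classes in $\cF$} \label{sec:archimedean}

Given $(i,j)\in\N\times\Z$, set $p=i+2$ and $m=|j|+3$. Let $(A,B)$ be the pair of Lemma \ref{lem:torus} if $j\geq0$ and the pair of Lemma \ref{lem:cables} if $j<0$, and define
\[ K_{(i,j)}=A\cs-B. \]
The type of $(A,B)$ is
\[ (a,k,b)=\begin{cases} (p-1,\ 1,\ p(j+2)) & j\geq0,\\ (p-1,\ |j|+1,\ 2p-1) & j<0.\end{cases} \]
Let $c_\pm$ be the associated words. We use primes for the corresponding objects attached to $(i',j')$.

\begin{lemma} \label{lem:interlace}
If $(i,j)<(i',j')$, then $c_+\leq_\lex c'_-$.
\end{lemma}

\begin{proof}
If $i<i'$, the first letters satisfy $a<a'$. Suppose that $i=i'$, so that $a=a'=p-1$. If $j<0$, then $k>k'$. The words then first differ in position $k'+1$, where $c_+$ has the letter $p-1$ and $c'_-$ has the letter $b'-1\geq2p-2>p-1$. If $j\geq0$, then $k=k'=1$ and $b'-b\geq p\geq2$, so $b+1\leq b'-1$.
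\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We identify the complex of an $L$-space knot with a staircase by \eqref{eqn:Lspace}. Since $a\geq1$, we have $w(T_{2,3})\leq_\lex c_-$. Lemma \ref{lem:lex} and Proposition \ref{prop:trap} give $C_B\otimes C_{T_{2,3}}\leq C_A$, so Lemma \ref{lem:local} shows that
\[ \cl{K_{(i,j)}}\geq\cl{T_{2,3}}>0. \]

Now let $(i,j)<(i',j')$ and $n\geq1$. Applying in turn the upper bound of Proposition \ref{prop:trap} for $(A,B)$, Lemmas \ref{lem:interlace} and \ref{lem:lex}, and the lower bound of Proposition \ref{prop:trap} for $(A',B')$, we obtain
\begin{align*}
C_{B'}\otimes C_A^{\otimes n}&\leq C_{B'}\otimes C(c_+)^{\otimes n}\otimes C_B^{\otimes n}\\
&\leq C_{B'}\otimes C(c'_-)^{\otimes n}\otimes C_B^{\otimes n}\\
&\leq C_{A'}\otimes C_B^{\otimes n}.
\end{align*}
By Lemma \ref{lem:local}, $\cl{B'}+n\cl A\leq\cl{A'}+n\cl B$, that is, $n\cl{K_{(i,j)}}\leq\cl{K_{(i',j')}}$. As $n$ is arbitrary and $\cl{K_{(i,j)}}$ is positive, $\cl{K_{(i,j)}}\ll\cl{K_{(i',j')}}$.

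Finally, put $\cF_{(i,j)}=\phi^{-1}\big(H_{\cl{K_{(i,j)}}}\big)$. By Section \ref{sec:ordered}, if $(i,j)<(i',j')$ then $\cF_{(i,j)}\subset\cF_{(i',j')}$, and $K_{(i',j')}$ has infinite order in the quotient. This holds on all of $\N\times\Z$, and in particular on its subset $S$.
\end{proof}

\begin{thebibliography}{DHST21}

\bibitem[BLZ21]{BLZ} M. Borodzik, B. Liu, and I. Zemke, \emph{Heegaard Floer homology and plane curves with non-cuspidal singularities}, arXiv:2104.13709.

\bibitem[BL14]{BL} M. Borodzik and C. Livingston, \emph{Heegaard Floer homology and rational cuspidal curves}, Forum Math. Sigma \textbf{2} (2014), e28.

\bibitem[CZZ24]{CZZ} D. Chen, I. Zemke, and H. Zhou, \emph{L-space satellite operators and knot Floer homology}, arXiv:2412.05755.

\bibitem[CHH13]{CHH} T. Cochran, S. Harvey, and P. Horn, \emph{Filtering smooth concordance classes of topologically slice knots}, Geom. Topol. \textbf{17} (2013), 2103--2162.

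\bibitem[COT03]{COT} T. Cochran, K. Orr, and P. Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. (2) \textbf{157} (2003), 433--519.

\bibitem[DHST21]{DHST} I. Dai, J. Hom, M. Stoffregen, and L. Truong, \emph{More concordance homomorphisms from knot Floer homology}, Geom. Topol. \textbf{25} (2021), 275--338.

\bibitem[HHN13]{HHN} S. Hancock, J. Hom, and M. Newman, \emph{On the knot Floer filtration of the concordance group}, J. Knot Theory Ramifications \textbf{22} (2013); arXiv:1210.4193.

\bibitem[Hed09]{Hedden} M. Hedden, \emph{On knot Floer homology and cabling II}, Int. Math. Res. Not. IMRN (2009), 2248--2274.

\bibitem[Hom14a]{Homcable} J. Hom, \emph{Bordered Heegaard Floer homology and the tau-invariant of cable knots}, J. Topol. \textbf{7} (2014), 287--326.

\bibitem[Hom14b]{Homsmooth} J. Hom, \emph{The knot Floer complex and the smooth concordance group}, Comment. Math. Helv. \textbf{89} (2014), 537--570.

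\bibitem[KKP17]{KKP} M. H. Kim, D. Krcatovich, and J. Park, \emph{Links with nontrivial Alexander polynomial which are topologically concordant to the Hopf link}, arXiv:1703.10325.

\bibitem[OS04]{OSknot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[OS05]{OSlens} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem[Ras03]{Ras} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Tob13]{Tobin} J. Tobin, \emph{Knot Floer filtration classes of topologically slice knots}, arXiv:1309.1999.

\bibitem[Wan16]{Wangsemi} S. Wang, \emph{Semigroups of $L$-space knots and nonalgebraic iterated torus knots}, arXiv:1603.08877.

\bibitem[Wan18]{Wangeps} S. Wang, \emph{A further note on the concordance invariants epsilon and Upsilon}, arXiv:1810.00344.

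\end{thebibliography}

\end{document}
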